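\documentclass[reqno]{amsart}
\usepackage{amssymb,slashed}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\slashed{D}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\begin{document}
\pagestyle{plain}

\title{A short proof of the Pohozaev criterion for removability of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jost, Zhou and Zhu showed that an isolated singularity of a finite energy solution of the super-Liouville system, possibly located at a conical point, is removable exactly when its Pohozaev constant vanishes. We give a short, self-contained proof that needs neither small energy regularity nor pointwise decay estimates. The Dirac equation is first treated as a linear equation across the puncture. This gives a one-sided bound for the logarithmic potential of the scalar equation, and B\^ocher's theorem then identifies the singularity. The proof also shows that the spinor always extends H\"older continuously, and it determines when the spinor of a removable singularity is of class $C^2$.
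\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Since the work of Sacks and Uhlenbeck \cite{SU}, the removal of point singularities has been a basic step in the blow-up analysis of two-dimensional variational problems. For harmonic maps, finite energy is enough. For equations of Liouville type it is not: for each $\mu>-1$, the function
\[
u(x)=\log\frac{(2+2\mu)|x|^{\mu}}{1+2|x|^{2+2\mu}}
\]
solves $-\Delta u=2e^{2u}$ off the origin, with $e^{2u}$ integrable. The singularities of this scalar equation were described by Chou and Wan \cite{CW}.

The {\bf super-Liouville system} of Jost, Wang and Zhou \cite{JWZ} couples the Liouville equation to a Dirac equation. Near a conical point of order $\alpha$, it takes the form
\begin{equation}\label{sys}
\left\{
\begin{aligned}
-\Delta u&=2V^2|x|^{2\alpha}e^{2u}-V|x|^{\alpha}e^{u}|\Psi|^2,\\
\D\Psi&=-V|x|^{\alpha}e^{u}\Psi
\end{aligned}
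\right.
\qquad\text{in }B_r\setminus\{0\}.
\end{equation}
Here $B_r\subset\R^2$ is the disc of radius $r$ about $0$, the function $u$ is real, and the spinor $\Psi$ takes values in $\mathbb C^2$. We assume $\alpha\ge0$, $V\in C^{1,\beta}(B_r)$, $0<a\le V\le b$, and
\begin{equation}\label{energy}
\int_{B_r}\big(|x|^{2\alpha}e^{2u}+|\Psi|^4\big)\,dx<\infty .
\end{equation}
Throughout the paper we write
\[
\rho=V|x|^\alpha e^u,\qquad f=2\rho^2-\rho|\Psi|^2,
\]
so that \eqref{sys} becomes $-\Delta u=f$, $\D\Psi=-\rho\Psi$.

For $\alpha=0$ and $V\equiv1$, Jost, Wang, Zhou and Zhu \cite{JWZZ} removed the singularity under an integrability assumption on a holomorphic quadratic differential. For general coefficients, Jost, Zhou and Zhu \cite{JZZ} found a necessary and sufficient condition in terms of the following number.

\begin{df}
The \emph{Pohozaev constant} of a solution of \eqref{sys} and \eqref{energy} is
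\begin{equation}\label{const}
\begin{split}
C(u,\Psi)={}&\int_{\partial B_R}\Big\{R\Big(|\partial_\nu u|^2-\frac12|\nabla u|^2+\rho^2\Big)
-\operatorname{Re}\langle\partial_\nu\Psi,x\cdot\Psi\rangle\Big\}\,d\sigma\\
&-\int_{B_R}(1+\alpha+x\cdot\nabla\log V)f\,dx,
\end{split}
\end{equation}
where $0<R<r$ and $\nu=x/|x|$. The equation $C(u,\Psi)=0$ is the \emph{Pohozaev identity}.
\end{df}

This agrees with \cite[Definition 4.1]{JZZ}, because
\[
(x\cdot\nabla\log V)f=|x|^{2\alpha}e^{2u}\,x\cdot\nabla(V^2)-|x|^\alpha e^u|\Psi|^2\,x\cdot\nabla V .
\]
Independence of $R$ is checked in Proposition \ref{poho}. Our purpose is to give a short proof of the central result of \cite{JZZ}, Theorem 4.2 there, in the following form.

\begin{thm}[Removability criterion]\label{main}
Let $(u,\Psi)$ be a solution of \eqref{sys} and \eqref{energy} of class $C^2$ in $B_r\setminus\{0\}$.
\begin{enumerate}
\item[a)] There is a constant $\gamma<2\pi(1+\alpha)$ such that
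\[
u=-\frac{\gamma}{2\pi}\log|x|+h,
\]
and both $h$ and $\Psi$ belong to $W^{1,s}_{\loc}(B_r)$ for some $s>2$. In particular, they are bounded and H\"older continuous near $0$.
\item[b)] $C(u,\Psi)=\dfrac{\gamma^2}{4\pi}$.
\item[c)] The pair extends to a classical solution with $u\in C^2(B_r)$ and $\Psi\in C^1(B_r)$ if and only if $C(u,\Psi)=0$. In that case $\Psi\in C^2(B_r)$, except precisely when $0<\alpha\le1$ and $\Psi(0)\neq0$.
\end{enumerate}
\end{thm}

\begin{rem}
The statement differs from that of \cite{JZZ} in two respects. Part a) is stronger, since only boundedness of $h$ is asserted there. In part c), the conclusion $\Psi\in C^2(B_r)$ is stated in \cite{JZZ} without exception. The exception is necessary: Section \ref{special} gives, for every $0<\alpha\le1$, a solution with $C(u,\Psi)=0$ and $\Psi\notin C^2$.
\end{rem}

Let us compare the arguments. The proof in \cite{JZZ} rests on two pointwise decay estimates for $|x|^{1/2}|\Psi|+|x|^{3/2}|\nabla\Psi|$. They are adapted from \cite[Lemma 6.2]{JWZ} and require small energy regularity for the coupled system, rescaling, and a differential inequality for the spinor energy. One first obtains $\gamma\le2\pi(1+\alpha)$ by potential theory. Equality is then excluded by the first decay estimate and an argument from \cite{JWZZ}. After that, the second decay estimate and pointwise gradient bounds for logarithmic potentials are used to evaluate \eqref{const}. A boundary version of the criterion appears in \cite{JZZ2}. The recent extension by Liu and Wei \cite{LW} to a system with a cubic spinor term is again prepared by a small energy lemma and the two decay estimates.

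We use none of these estimates. Since $\rho\in L^2$, the linear equation $\D\Psi=-\rho\Psi$ alone puts $\Psi$ in every $L^p$, $p<\infty$, near the puncture, before anything is known about the asymptotics of $u$. Since $f\ge-\frac18|\Psi|^4$, the logarithmic potential of $f$ is then bounded from below. This is the key point. It passes the energy bound on to the harmonic part of $u$, so that B\^ocher's theorem gives the existence of $\gamma$ and the strict inequality in one step. Finally, \eqref{const} has to be evaluated only along one sequence of radii, for which integrability suffices.

The individual tools are known. From \cite{JZZ} we keep the multipliers $x\cdot\nabla u$ and $x\cdot\Psi$, the splitting of $u$ into a potential and a harmonic function, and the use of the inequality of Brezis and Merle \cite{BM}. Lemma \ref{spinor} is an instance of regularity lifting in the manner of \cite{BK,CL}. See \cite{W,CJSZ} for related regularity results on Dirac equations, and the proof of \cite[Lemma 2.1]{LW} for the corresponding estimate for smooth solutions. Both of our lemmas are proved in full.

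\section{Integrability for the local system}\label{local}

In this section, we fix the notation and prove one linear lemma for each equation of \eqref{sys}. The letter $c$ denotes constants that may depend on the solution.

Clifford multiplication and the Dirac operator on $\R^2$ are given by
\[
e_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
e_2=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad
\D=e_1\partial_1+e_2\partial_2 .
\]
For a vector $X$ and a spinor $\varphi$ we write $X\cdot\varphi=(X_1e_1+X_2e_2)\varphi$. Between two vectors, the dot is the scalar product. With $(\varphi,\chi)=\operatorname{Re}\langle\varphi,\chi\rangle$, we have
\begin{equation}\label{cliff}
(X\cdot\varphi,\chi)=-(\varphi,X\cdot\chi),\qquad
(X\cdot\varphi,Y\cdot\varphi)=(X\cdot Y)|\varphi|^2,\qquad
\D^2=-\Delta .
\end{equation}

Apart from the Sobolev embeddings, we quote three textbook facts.
\begin{enumerate}
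\item[(F1)] \emph{The Hardy--Littlewood--Sobolev inequality} \cite[Chapter V]{S}. Let $Ig=\frac1{2\pi|x|}*g$ on $\R^2$. If $2<s<\infty$ and $\frac1t=\frac1s+\frac12$, then $\|Ig\|_{L^s}\le c_s\|g\|_{L^t}$.
\item[(F2)] \emph{B\^ocher's theorem} \cite[Chapter 3]{ABR}. A harmonic function on $B_\delta\setminus\{0\}$ that is bounded from above near $0$ is the sum of a multiple of $\log|x|$ and a harmonic function on $B_\delta$.
\item[(F3)] \emph{Interior regularity} \cite[Chapters 4 and 9]{GT}. Let $1<t<\infty$ and $0<\sigma<1$. If the distribution $\Delta w$ lies in $L^t_{\loc}$ or in $C^{k,\sigma}_{\loc}$, then $w$ lies in $W^{2,t}_{\loc}$ or in $C^{k+2,\sigma}_{\loc}$, respectively.
\end{enumerate}
Fact (F3) also holds for $\D$, with a gain of one derivative. Indeed, if $\chi$ is a local solution of $-\Delta\chi=\D\varphi$, then $\varphi-\D\chi$ is annihilated by $\D$, and so is harmonic.

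\begin{lm}\label{spinor}
Let $\Psi\in C^1(B_r\setminus\{0\})\cap L^4(B_r)$ satisfy $|\D\Psi|\le A|\Psi|$ off the origin, where $0\le A\in L^2(B_r)$. Then the pointwise $\D\Psi$ is also the distributional one in $B_r$, and $\Psi\in L^p_{\loc}(B_r)$ for every $p<\infty$.
\end{lm}

\begin{proof}
We have $\D\Psi\in L^{4/3}$ by H\"older's inequality. Let $\zeta_\varepsilon$ be a smooth function equal to $0$ on $B_\varepsilon$ and to $1$ outside $B_{2\varepsilon}$, with $|\nabla\zeta_\varepsilon|\le c/\varepsilon$. Then
\[
\|\D(\zeta_\varepsilon\Psi)-\zeta_\varepsilon\D\Psi\|_{L^1}
\le\|\nabla\zeta_\varepsilon\|_{L^{4/3}}\|\Psi\|_{L^4}\le c\,\varepsilon^{1/2},
\]
and the first assertion follows as $\varepsilon\to0$.

Fix $p>4$. By (F1) and H\"older's inequality, we can choose $\delta\in(0,r)$ so small that the operator $Tg=I(\mathbf 1_{B_\delta}Ag)$ has norm at most $\frac12$ on both $L^4(\R^2)$ and $L^p(\R^2)$. Let $\eta\in C_0^\infty(B_\delta)$ equal $1$ near $0$, and put $\varphi=\eta\Psi$. With $E=-\frac1{2\pi}\log|x|$, the compact support of $\varphi$ gives $\varphi=E*\D^2\varphi=\sum_j\partial_jE*(e_j\D\varphi)$. Hence, almost everywhere,
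\[
|\varphi|\le I|\D\varphi|\le T|\varphi|+g_0,\qquad g_0=I(|\nabla\eta||\Psi|).
\]
The function $|\nabla\eta||\Psi|$ is bounded and compactly supported, so $g_0\in L^4\cap L^p$. Since $T$ preserves inequalities, iteration yields
\[
|\varphi|\le T^n|\varphi|+\sum_{k=0}^{\infty}T^kg_0\qquad\text{for all }n.
\]
The first term tends to $0$ in $L^4$, and the series converges in $L^p$. Thus $\varphi\in L^p$.
\end{proof}

From now on we fix a disc $B=B_\delta$ with $\delta<\min\{r,\frac12\}$, and set
\[
Ng(x)=\frac1{2\pi}\int_B\log\frac1{|x-y|}\,g(y)\,dy,\qquad x\in B .
\]
For $g\in L^1(B)$ we have $-\Delta Ng=g$ in the sense of distributions. The kernel is positive on $B\times B$, and $N$ maps $L^2(B)$ to $L^\infty(B)$ by the Cauchy--Schwarz inequality. The next lemma and its proof are due to Brezis and Merle \cite{BM}.

\begin{lm}\label{bm}
If $g\in L^1(B)$ is bounded outside every neighborhood of $0$, then $e^{Ng}\in L^p(B)$ for every $1\le p<\infty$.
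\end{lm}

\begin{proof}
Choose $\varepsilon\in(0,\delta)$ with $m=\int_{B_\varepsilon}|g|\le2\pi/p$. The contribution of $B\setminus B_\varepsilon$ to $Ng$ is bounded, so we may assume $m>0$. By Jensen's inequality,
\[
e^{pNg(x)}\le c\exp\Big(\int_{B_\varepsilon}\log\frac1{|x-y|}\,\frac{|g(y)|}{m}\,dy\Big)
\le\frac cm\int_{B_\varepsilon}\frac{|g(y)|}{|x-y|}\,dy .
\]
The right hand side is integrable over $B$ by Fubini's theorem.
\end{proof}

\section{The Pohozaev constant and the local singularity}\label{removal}

In this section, we prove Theorem \ref{main}. Let $(u,\Psi)$ be as in its statement. Since $f=2(\rho-\frac14|\Psi|^2)^2-\frac18|\Psi|^4$, we have
\begin{equation}\label{twosided}
-\tfrac18|\Psi|^4\le f\le2\rho^2 .
\end{equation}
By \eqref{energy}, $\rho\in L^2(B_r)$ and $f\in L^1(B_r)$. We begin with the conservation law behind \eqref{const}.

\begin{prop}\label{poho}
The right hand side of \eqref{const} does not depend on $R$.
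\end{prop}

\begin{proof}
On $B_r\setminus\{0\}$ consider the $C^1$ vector field
\[
P=(x\cdot\nabla u)\nabla u-\tfrac12|\nabla u|^2x+\rho^2x-X,\qquad X_j=(\partial_j\Psi,x\cdot\Psi).
\]
The boundary integral in \eqref{const} is the flux of $P$ through $\partial B_R$. The first two terms of $P$ together have divergence $(x\cdot\nabla u)\Delta u$, and $\Div(\rho^2x)=2\rho(\rho+x\cdot\nabla\rho)$. From \eqref{cliff} and $\Delta\Psi=\D(\rho\Psi)=\nabla\rho\cdot\Psi-\rho^2\Psi$, we get
\[
\Div X=(\Delta\Psi,x\cdot\Psi)-(\D\Psi,\Psi)=(x\cdot\nabla\rho+\rho)|\Psi|^2 .
\]
Altogether,
\[
\Div P=(1+x\cdot\nabla\log\rho-x\cdot\nabla u)f=(1+\alpha+x\cdot\nabla\log V)f .
\]
The claim follows from the divergence theorem on an annulus.
\end{proof}

Next we determine the behavior of the solution at the origin.

\begin{prop}\label{asym}
There are $\gamma<2\pi(1+\alpha)$ and $s>2$ such that $h=u+\frac\gamma{2\pi}\log|x|$ and $\Psi$ belong to $W^{1,s}_{\loc}(B_r)$. Moreover,
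\begin{equation}\label{weak}
-\Delta h=f,\qquad\D\Psi=-\rho\Psi
\end{equation}
in the sense of distributions in $B_r$.
\end{prop}

\begin{proof}
Lemma \ref{spinor} with $A=\rho$ gives the second equation in \eqref{weak}, and $\Psi\in L^p(B)$ for all $p<\infty$. In particular $|\Psi|^4\in L^2(B)$. By \eqref{twosided}, the potential $v=Nf$ therefore satisfies
\[
v\ge-\tfrac18N(|\Psi|^4)\ge-c\qquad\text{in }B .
\]
The function $H=u+\alpha\log|x|-v$ is harmonic in $B\setminus\{0\}$, and this lower bound gives
\begin{equation}\label{eH}
\int_Be^{2H}\,dx=\int_BV^{-2}e^{-2v}\rho^2\,dx<\infty .
\end{equation}
For $0<|x|<\delta/2$, the mean value inequality for the subharmonic function $e^{2H}$ on the disc of radius $|x|/2$ about $x$ yields $e^{2H(x)}\le c|x|^{-2}$. So $H+\log|x|$ is bounded from above near $0$, and by (F2)
\[
H=\kappa\log|x|+h_0,\qquad h_0\text{ harmonic in }B .
\]
Now \eqref{eH} says that $|x|^{2\kappa}$ is integrable near $0$, that is, $\kappa>-1$. We put
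\[
\gamma=2\pi(\alpha-\kappa)<2\pi(1+\alpha).
\]
Then $h=v+h_0$ in $B$, which gives the first equation in \eqref{weak}.

Near $0$ we have $\rho=Ve^{H+v}\le c|x|^\kappa e^v$. Since $\kappa>-1$, the factor $|x|^\kappa$ is integrable to some power greater than $2$. By Lemma \ref{bm} and H\"older's inequality, $\rho\in L^q_{\loc}(B_r)$ for some $q\in(2,4)$. Fix $s\in(2,q)$. Then $f\in L^{q/2}_{\loc}$ and $\rho\Psi\in L^s_{\loc}$. Applying (F3) to \eqref{weak}, we obtain $h\in W^{2,q/2}_{\loc}\subset W^{1,s}_{\loc}$ and $\Psi\in W^{1,s}_{\loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part a) is Proposition \ref{asym}.

b) Since $\nabla u=-\frac\gamma{2\pi}\frac{x}{|x|^2}+\nabla h$, on $\partial B_R$ we have
\[
|\partial_\nu u|^2-\frac12|\nabla u|^2
=\frac{\gamma^2}{8\pi^2R^2}-\frac{\gamma}{2\pi R}\partial_\nu h+|\partial_\nu h|^2-\frac12|\nabla h|^2 .
\]
Inserting this into \eqref{const}, we find for $0<R<\delta$
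\begin{equation}\label{error}
\Big|C(u,\Psi)-\frac{\gamma^2}{4\pi}\Big|\le R\int_{\partial B_R}G\,d\sigma+c\int_{B_R}|f|\,dx,
\end{equation}
where
\[
G=\frac{|\gamma|}{2\pi}\frac{|\nabla h|}{|x|}+|\nabla h|^2+\rho^2+|\Psi||\nabla\Psi| .
\]
By part a), $G\in L^1(B)$. For its first term we use $|x|^{-1}\in L^{s/(s-1)}(B)$, which holds because $s>2$. As $1/R$ is not integrable at $0$, there are radii $R_k\to0$ with $R_k\int_{\partial B_{R_k}}G\,d\sigma\to0$. Along these radii the right hand side of \eqref{error} tends to $0$, while the left hand side is constant by Proposition \ref{poho}. This proves b).

c) If $u$ extends continuously to $0$, then $\gamma=0$ by a), and $C(u,\Psi)=0$ by b). Conversely, let $C(u,\Psi)=0$. Then $\gamma=0$ and $u=h$. By a) and $\alpha\ge0$, the right hand sides in \eqref{weak} are locally H\"older continuous in $B_r$. By (F3), $u\in C^{2,\sigma}_{\loc}(B_r)$ and $\Psi\in C^{1,\sigma}_{\loc}(B_r)$ for some $\sigma\in(0,\beta)$. Thus $(u,\Psi)$ is a classical solution in $B_r$.

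It remains to decide when $\Psi\in C^2$. Write $\D\Psi=-|x|^\alpha\Phi$ with $\Phi=Ve^u\Psi\in C^{1,\sigma}_{\loc}$. By (F3), it is sufficient that $|x|^\alpha\Phi$ have locally H\"older continuous first derivatives. This is clear if $\alpha=0$ or $\alpha>1$, so let $0<\alpha\le1$. If $\Psi(0)=0$, then $\Phi=\sum_kx_k\Phi_k$ with $\Phi_k(x)=\int_0^1(\partial_k\Phi)(tx)\,dt\in C^{0,\sigma}_{\loc}$, and
\[
\partial_j(|x|^\alpha\Phi)=|x|^\alpha\partial_j\Phi+\alpha\sum_k|x|^{\alpha-2}x_jx_k\Phi_k .
\]
This is locally H\"older continuous, because $|x|^\alpha$ and $|x|^{\alpha-2}x_jx_k$ are smooth off $0$ and homogeneous of degree $\alpha>0$. If $\Psi(0)\ne0$, then $\D\Psi=-|x|^\alpha(\Phi(0)+o(1))$ is not differentiable at $0$, so $\Psi\notin C^2(B_r)$.
\end{proof}

\section{A special solution at a conical point}\label{special}

In this section, we show that the exceptional case of Theorem \ref{main} c) occurs. Fix $0<\alpha\le1$ and a constant spinor $\xi\ne0$. Let $Z=|x|^\alpha(x_1e_1+x_2e_2)$, so that $Z^2=-|x|^{2+2\alpha}$. The formulas
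\[
\D(|x|^\lambda\xi)=\lambda|x|^{\lambda-2}x\cdot\xi,\qquad
\D(|x|^\lambda x\cdot\xi)=-(\lambda+2)|x|^\lambda\xi
\]
give $\D(Z^k\xi)=-d_k|x|^\alpha Z^{k-1}\xi$ for $k\ge1$, where $d_k=k(1+\alpha)$ for even $k$ and $d_k=k(1+\alpha)+1$ for odd $k$. Set
\[
\Psi=\xi+\sum_{k=1}^\infty\frac{Z^k\xi}{d_1\cdots d_k}.
\]
Since $d_k\ge k$, this power series in $Z$ has infinite radius of convergence. Hence $\Psi$, like $Z$, is $C^1$ in $\R^2$ and smooth off $0$. It satisfies $\D\Psi=-|x|^\alpha\Psi$ and $\Psi(0)=\xi$.

The function $2|x|^{2\alpha}-|x|^\alpha|\Psi|^2$ is locally H\"older continuous, so it equals $-\Delta u$ for some $u\in C^2(B_2)$. Take $V=e^{-u}$. Then $\rho=|x|^\alpha$, and all assumptions of Theorem \ref{main} hold in $B_1$. Here $\gamma=0$ and $C(u,\Psi)=0$, but $\Psi\notin C^2(B_1)$.

\section{The system with two coefficient functions}\label{two}

The proof of Proposition \ref{asym} uses neither the sign of $\alpha$ nor derivatives of $V$. Besides \eqref{energy}, it needs only the inequalities
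\begin{equation}\label{structure}
-c|\Psi|^4\le-\Delta u\le c\rho^2,\qquad|\D\Psi|\le c\rho|\Psi| .
\end{equation}
It therefore also covers the system of \cite[Section 10]{JZZ},
\[
-\Delta u=2\rho^2-\tau|\Psi|^2,\qquad\D\Psi=-\tau\Psi,\qquad\tau=W|x|^\alpha e^u,
\]
where $\alpha>-1$ and $V,W$ are Lipschitz functions with values in $[a,b]$. Indeed, a solution of class $C^2$ off the origin satisfies \eqref{structure}. The field $P$ is now locally Lipschitz off the origin, and the computation in Proposition \ref{poho} gives, almost everywhere,
\[
\Div P=2\rho^2(1+\alpha+x\cdot\nabla\log V)-\tau|\Psi|^2(1+\alpha+x\cdot\nabla\log W).
\]
The Pohozaev constant of this system is \eqref{const} with this function as the integrand over $B_R$. Under \eqref{energy} it is integrable, so parts a) and b) of Theorem \ref{main} hold with the same proof. In particular, the constant vanishes if and only if $(u,\Psi)$ extends to a weak solution of class $W^{1,s}_{\loc}(B_r)$ for some $s>2$.

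\end{document}
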